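\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\nx}{\mathrm{next}}

\title{Universal Cost Sharing with Constant Price of Anarchy\\ in Every Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multicast games whose designer knows the network but not the set of players. Christodoulou and Sgouritsa proved that on some networks every generalized weighted Shapley protocol has Price of Anarchy (PoA) $\Omega(\log k)$ for $k$ players. They achieved a constant on outerplanar graphs, and asked which metrics allow a constant.

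We show that {\em every} metric does, provided that any two vertices have a direct link and that budget balance is required at equilibria rather than at all outcomes. Their logarithmic lower bound holds for networks with direct links. Nevertheless, on all these networks a simple separable protocol always has a pure Nash equilibrium, never collects less than an edge costs, collects exactly that cost in every equilibrium, and has PoA at most $5/2$. No protocol with these properties guarantees a constant below $2$.

We then return to generalized weighted Shapley protocols on networks without direct links. On planar graphs their PoA is $\Omega(\sqrt{\log k/\log\log k})$, while on graphs of bounded pathwidth an ordered protocol has constant PoA. For a minor-closed class, bounded pathwidth is therefore sufficient for a constant, and bounded treewidth is necessary.
\end{abstract}

\section{Introduction}

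\paragraph{Network Cost-Sharing Games.}
In a {\em multicast game}, each of $k$ players sits at a vertex of an undirected network and chooses a path to a common root $t$. A {\em protocol} divides the cost of every edge among its users, and each player minimizes her own bill. The Price of Anarchy (PoA) compares the worst pure Nash equilibrium (NE) with the minimum Steiner tree. The game goes back to Anshelevich et al.~\cite{ADKTWR}. Their protocol, which splits every edge equally, has PoA $k$.

\paragraph{Cost-Sharing Protocol Design.}
Chen, Roughgarden and Valiant~\cite{CRV} asked how much better a designer can do. If she knows both the network and the players, she can imitate Prim's algorithm and obtain PoA $2$. If she knows neither, the best PoA is $\Theta(\log k)$.

\paragraph{Universal Protocols.}
Christodoulou and Sgouritsa~\cite{CS} introduced the case in between. The designer sees the network and fixes a {\em universal} protocol, and an adversary then chooses the players. They gave a protocol with constant PoA for outerplanar graphs. Their main theorem is that on some networks the PoA is still $\Omega(\log k)$. They left open which metric spaces admit constant PoA, and which structural properties of a graph are responsible.

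That lower bound is proved for {\em generalized weighted Shapley protocols} (GWSPs), a family singled out by the axioms of~\cite{CRV}. One of the axioms is budget balance at {\em every} outcome, including outcomes that selfish players never produce. A GWSP also treats a player in the same way on all edges, wherever they lie. The next example shows what this costs.

\begin{example}{\bf (Leaving through one's own subtree).}\label{ex}
Place players densely on a segment whose left end is the root. The left half is connected to the root by short edges. The right half is connected by short edges to its middle player $v$, who pays for one long edge to the root. The long edge is wasteful, since the two halves almost touch. However, $v$ is far from the place where they touch.

Suppose that every edge is paid for by its first user in a fixed order, and that $v$ precedes the rest of her half. Then $v$ would pay for every edge of her half that she traversed, so she has no cheap way to reach the gap. Suppose instead that every edge is paid for by the user who sits at its endpoint. Then $v$ can walk to the gap almost for free, against the direction of the traffic, pay for one short edge, and join the left half. The wasteful outcome is no longer an equilibrium.
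\end{example}

\paragraph{Results.}
A network is {\em metric} if every two vertices are joined by an edge whose cost is their distance. Every finite metric space is represented by such a network. The $\Omega(\log k)$ bound of~\cite{CS} holds for metric networks (Lemma~\ref{lem:completion}). A protocol is {\em balanced in equilibrium} if it never collects less than the cost of an edge, and collects exactly that cost in every NE. It is {\em stable} if every set of players has a NE. Our main result is that the logarithmic barrier disappears for such protocols.

\begin{theorem}\label{thm:main}
Every metric network has a stable universal protocol that is balanced in equilibrium and has PoA at most $5/2$. Conversely, for every $k\ge2$ there is a metric network on which every such protocol has PoA at least $2k/(k+1)$.
\end{theorem}

A designer who knows nothing about the players thus comes within a factor $5/4$ of the guarantee that~\cite{CRV} obtains with full information. The theorem also applies to an arbitrary network if the designer may offer each shortest path as a separate link, since this does not change the optimum.

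The other two results stay entirely within the model of~\cite{CS}. They concern the structural half of the question.

\begin{theorem}\label{thm:planar}
For every sufficiently large $k$ there is a planar network on which every GWSP has PoA $\Omega(\sqrt{\log k/\log\log k})$ with at most $k$ players.
\end{theorem}

\begin{theorem}\label{thm:pw}
Every network of pathwidth $p$ has an ordered protocol with PoA at most $20\cdot104^p$.
\end{theorem}

A minor-closed class of unbounded treewidth contains all planar graphs~\cite{RS}. This gives the following.

\begin{corollary}
Let $\mathcal G$ be a minor-closed class of graphs, equipped with arbitrary edge costs. GWSPs achieve constant PoA on $\mathcal G$ if $\mathcal G$ has bounded pathwidth, and only if $\mathcal G$ has bounded treewidth.
\end{corollary}

These results do not settle everything. The proof of Theorem~\ref{thm:main} uses both the direct links and the freedom to overcharge outside equilibrium, and the corollary leaves a gap between pathwidth and treewidth.

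\smallskip
\noindent{\bf Open Questions:} Can either assumption of Theorem~\ref{thm:main} be dropped? Do GWSPs achieve constant PoA on graphs of bounded treewidth?

\paragraph{Techniques.}
The protocol of Theorem~\ref{thm:main} charges an edge to the user who sits at one of its endpoints. Surcharges that are never paid in equilibrium force every NE to be a tree on the players and the root. The deviation of Example~\ref{ex} then lets a single player carry out an edge exchange, an operation that would normally require a whole subtree to move. Hence every NE nearly satisfies the cut condition of a minimum spanning tree.

For Theorem~\ref{thm:planar} we use the fact that every thin annulus has a first point in any order of a grid. Averaging over annuli gives a line that passes close to many local minima of the order, at many scales. Each minimum forces the purchase of a long path. For Theorem~\ref{thm:pw} we remove a shortest path that meets all bags, and order the remaining vertices in cells whose size is proportional to their distance from that path.

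\paragraph{Related Work.}
Charging each vertex of a spanning tree for the edge to its parent is Bird's rule~\cite{Bird}. It underlies the full-information protocol of~\cite{CRV}, and Gourv\`es and Monnot~\cite{GM} studied it in selfish spanning tree games. Here the edges do not know the tree or the set of players, and players choose entire paths.

Overcharging was used for cost sharing under uncertainty by Christodoulou, Gkatzelis and Sgouritsa~\cite{CGS}, and for networks with load-dependent costs by Christodoulou, Gkatzelis, Latifian and Sgouritsa~\cite{CGLS}. In those papers overcharges count towards the social cost. Our bound holds under that convention too, since no overcharge is paid in equilibrium.

Collecting local minima along a line is the method behind the lower bounds for the universal traveling salesman problem in the plane, due to Bertsimas and Grigni~\cite{BG}, Hajiaghayi, Kleinberg and Leighton~\cite{HKL}, and Kravaris~\cite{Kra}. The last of these also finds the minima by going around a circle, and reaches the same order of magnitude as Theorem~\ref{thm:planar}. These bounds do not transfer to our game, in which a player may connect to any vertex of an earlier player's path. Our passage from orders to all GWSPs adapts the case distinction of~\cite{CRV,CS}. Reducing pathwidth by deleting a shortest path is a device of Abraham, Filtser, Gupta and Neiman~\cite{AFGN}.

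\section{Model and definitions}

\paragraph{Universal Cost-Sharing Protocols.}
A {\em network} is a connected undirected graph $G=(V,E)$, possibly with parallel edges, with a root $t$ and costs $c_e\ge0$. We write $d$ for its shortest-path distance. A set $S\subseteq V\setminus\{t\}$ of {\em players} is activated, and each player chooses a simple path from her vertex to $t$. Vertices outside $S\cup\{t\}$ are {\em inactive}. Paths may pass through them.

A {\em universal protocol} specifies shares $\xi_e(i,R)\ge0$ for every edge $e$, every set $R\subseteq V\setminus\{t\}$ of users, and every $i\in R$. The shares may depend on the network but not on $S$. In particular, the protocol is {\em separable}: an edge sees only its own users. A player pays the sum of her shares.

The protocol is {\em budget-balanced} if $\sum_{i\in R}\xi_e(i,R)=c_e$ for all $e$ and all nonempty $R$. It is {\em balanced in equilibrium} if this sum is always at least $c_e$, with equality on every used edge of every NE, for every $S$.

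\paragraph{Nash Equilibrium and Price of Anarchy.}
A NE is a choice of paths in which no player can lower her payment by changing her own path. Its cost is the total payment. Let $\OPT$ be the cost of a minimum Steiner tree for $S\cup\{t\}$. The PoA is the supremum, over $S$ and over its equilibria, of the ratio of this cost to $\OPT$.

Shares are nonnegative, so a deviation along a walk can be shortened to a simple path at no extra charge. We write $\MST$ for the cost of a minimum spanning tree of the metric space $(S\cup\{t\},d)$. Doubling an optimal Steiner tree shows that $\MST\le2\,\OPT$.

\paragraph{Generalized Weighted Shapley Protocols.}
A GWSP is given by an ordered partition of the vertices into classes, and a positive weight for each vertex. On each edge, the users from the first class that is present split the cost in proportion to their weights. If all classes are singletons the protocol is {\em ordered}, and the first user pays for the whole edge.

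\paragraph{Metric Networks.}
In a metric network we fix, for every pair $x,y$, one edge of cost $d(x,y)$ and call it their {\em direct link}. Other edges may also be present.

\begin{lemma}\label{lem:completion}
Add all direct links to a network, as new edges. Then $\OPT$ is unchanged, and every NE of a GWSP remains a NE. In particular, the $\Omega(\log k)$ lower bound of~\cite{CS} for GWSPs holds on metric networks.
\end{lemma}

\begin{proof}
Every new edge can be replaced by a shortest path of old edges. This does not increase the cost of a Steiner tree. Nor does it increase the payment of a deviating player, who would pay the new edge in full and pays at most the cost of each old edge.
\end{proof}

\section{Upper Bound for All Metric Networks}

\subsection{The protocol}

Fix a metric network. Let $M=1+\max_e c_e$. Choose $\eta>0$ smaller than every positive number of the form $c_e-c_f$ or $c_e-c_f-c_g/2$, where $e,f,g\in E$.

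A user of an edge is a {\em resident} of that edge if she sits at one of its endpoints. Since paths are simple, every player is a resident of the first edge of her path, and of no other edge of it.

\begin{definition}[Resident protocol]
Let $R$ be the set of users of an edge $e$.
\begin{enumerate}[label=(R\arabic*)]
\item If $R$ contains exactly one resident, she pays $c_e$ and the others pay nothing.
\item If $R$ consists of two residents, each pays $c_e/2$.
\item If $R$ consists of one non-resident, she pays $c_e+\eta$.
\item In all other cases, every non-resident pays $M$ and the residents pay nothing.
\end{enumerate}
\end{definition}

Rule (R4) applies when there are several users and no resident, or two residents and at least one other user. In both cases somebody pays $M$. So the protocol never collects less than $c_e$.

For a spanning tree $T$ of $S\cup\{t\}$, rooted at $t$, let $T_v$ be the set consisting of $v$ and its descendants, and let $\overline{T_v}=(S\cup\{t\})\setminus T_v$. Let $p_v$ be the cost of the edge from $v$ to its parent. If all players follow $T$, then this edge is used by exactly the players of $T_v$, and $v$ is its only resident. Thus every player $v$ pays $p_v$.

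\begin{lemma}\label{lem:stable}
The resident protocol is stable.
\end{lemma}

\begin{proof}
Let $T$ be a minimum spanning tree of $(S\cup\{t\},d)$, built from direct links, and let all players follow it. Any path from $v$ to $t$ contains a subpath that leads from some $x\in T_v$ to some $y\in\overline{T_v}$ through inactive vertices only. If this subpath is the tree edge from $v$ to its parent, then $v$ pays $p_v$ for it. Otherwise it contains no tree edge. Then $v$ is the only user of its edges, and she pays at least $d(x,y)$. By the cut property of minimum spanning trees, $d(x,y)\ge p_v$.
\end{proof}

\subsection{Structure of the equilibria}

\begin{lemma}\label{lem:tree}
In every NE, the first edges of the players form a spanning tree $T$ of $S\cup\{t\}$, and every player follows $T$. In particular, the protocol is balanced in equilibrium.
\end{lemma}

\begin{proof}
A player $v$ can always take her direct link to $t$. She is its only resident, so she pays $d(v,t)<M$. Hence (R4) applies to no edge in a NE.

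Let $F$ be the set of first edges, and let $\nx(v)$ be the other endpoint of the first edge of $v$. A used edge outside $F$ has no resident. It therefore has a single user, who pays $c_e+\eta$.

Let $A$ consist of $t$ and of the players from whom repeated application of $\nx$ leads through players to $t$. The first edge of a player $w\in A$ has $w$ as its only resident. Indeed, $\nx(w)$ is either $t$ or a player whose own first edge does not lead back to $w$. So any player who is not an endpoint of this edge can use it for free. Consequently, a player $v\notin A$ could take the direct link to her nearest vertex of $A$, continue along $F$, and pay only $d(v,A)$.

Suppose that $B=S\setminus A$ is nonempty, and put $Y=B\cup\nx(B)$. The sets $Y$ and $A$ are disjoint, and every edge of $F$ has both ends in $Y$ or both ends in $A$. The path of a player in $B$ contains a subpath from $Y$ to $A$ with no inner vertex in $Y\cup A$. No edge of this subpath is in $F$, so she pays at least $d(Y,A)+\eta$ for it.

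Choose $y\in Y$ with $d(y,A)=d(Y,A)$. If $y$ is a player, then $y\in B$, and she pays at least $d(y,A)+\eta$. Otherwise $y$ is inactive and $y=\nx(v)$ for some $v\in B$. Then $v$ is the only resident of her first edge, so in total she pays at least
\[
d(v,y)+d(y,A)+\eta\ \ge\ d(v,A)+\eta .
\]
In both cases a player of $B$ has an improving deviation, which is a contradiction.

Thus $A=S\cup\{t\}$, and $F$ is a spanning tree $T$. Every player $v$ pays $p_v$ for her first edge, and could follow $T$ from there for free. Any edge outside $T$ would cost her at least $\eta$ more. So she follows $T$, and (R1) applies to every used edge.
\end{proof}

The next lemma is the deviation of Example~\ref{ex}.

\begin{lemma}\label{lem:exchange}
Let $T$ be the tree of a NE, let $v\in S$, and let $x\in T_v$ and $y\in\overline{T_v}$. If $x$ is a child of $v$ and a leaf of $T$, then $p_v\le d(x,y)+p_x/2$. In all other cases, $p_v\le d(x,y)$.
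\end{lemma}

\begin{proof}
Let $v$ walk down $T$ to $x$, take the direct link from $x$ to $y$, and follow $T$ from $y$ to $t$. This is a simple path. The last part is free, because each of its edges has one resident and $v$ is not an endpoint of it.

If $x=v$, she is the only resident of the direct link and pays $d(v,y)$, as required. Let $x\ne v$. Then the direct link is not in $T$, and she pays $d(x,y)+\eta$ for it. On the way down, every edge except the first is free by (R1). The first edge joins $v$ to a child $w$, and its users are now $T_w\cup\{v\}$. If $w$ is not a leaf, then (R4) applies and the resident $v$ pays nothing. If $w$ is a leaf, then $x=w$, rule (R2) applies, and $v$ pays $p_x/2$.

The equilibrium condition now gives the two claimed inequalities with an additional $\eta$ on the right. By the choice of $\eta$, this term can be dropped.
\end{proof}

\subsection{Cost of the equilibria}

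\begin{lemma}\label{lem:cost}
Every NE has cost at most $\frac54\MST\le\frac52\OPT$.
\end{lemma}

\begin{proof}
Let $T$ be the tree of the NE, and define
\[
q_v=\min\{d(x,y):x\in T_v,\ y\in\overline{T_v}\}\ \le\ p_v .
\]
We first show that $\sum_vq_v\le\MST$. Fix $r\ge0$, and let $m$ be the number of players with $q_v>r$. Deleting their first edges splits $T$ into $m+1$ components. Points in different components are separated by a deleted edge, so they are at distance more than $r$. Hence every spanning tree of $S\cup\{t\}$ has at least $m$ edges of length more than $r$. Integrating over $r$ proves the claim.

By Lemma~\ref{lem:exchange}, $p_x=q_x$ for every leaf $x$. Suppose that $p_v>q_v$, and let $(x,y)$ attain the minimum that defines $q_v$. By the same lemma, $x$ is a leaf child of $v$, and $p_v\le q_v+q_x/2$. Also $q_x\le d(x,y)=q_v$. Therefore
\[
p_v-q_v\ \le\ \tfrac14(q_v+q_x).
\]
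The pairs $\{v,x\}$ obtained for different $v$ are disjoint, since $v$ is not a leaf and a leaf has only one parent. Summing gives $\sum_vp_v\le\frac54\sum_vq_v\le\frac54\MST$.
\end{proof}

Lemmas~\ref{lem:stable}, \ref{lem:tree} and~\ref{lem:cost} prove the first half of Theorem~\ref{thm:main}.

\subsection{A lower bound of two}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:main}]
Take a set $U$ of $2k^2$ vertices. For every $k$-element subset of $U$ create a {\em hub}, and join it by unit edges to the members of the subset and to $t$. Add all direct links. A vertex of $U$ is at distance $2$ from $t$ and from the rest of $U$. It is at distance $1$ from the hubs of the subsets that contain it, and at distance $3$ from the other hubs.

Fix a protocol that is balanced in equilibrium. For $v\in U$, let $P_v$ be a path that is cheapest for $v$ when she is the only player. This is a NE, so she pays exactly the length of $P_v$. If this length is at least $4$ for some $v$, the PoA is at least $2$. Otherwise every $P_v$ has length $2$. It is either the direct link to $t$, or passes through one hub $h(v)$ whose subset contains $v$.

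Say that $u\ne v$ conflict if one of them belongs to the subset of the other's hub. There are at most $(k-1)|U|$ conflicting pairs. By Tur\'an's bound, some set of $|U|/(2k-1)\ge k$ vertices has no conflict. Activate $k$ of them, and let each player $v$ use $P_v$. These paths meet only at $t$, and every player pays $2$.

A deviation of $v$ that avoids the edges of the others costs at least $2$, by the choice of $P_v$. Any other deviation must first reach another player $u$ or her hub $h(u)$, along edges that $v$ uses alone. These vertices are at distance at least $2$ from $v$, so again she pays at least $2$. We have a NE of cost $2k$, whereas the hub of the activated set gives $\OPT\le k+1$.
\end{proof}

\section{Lower Bound for Planar Graphs}

\noindent{\bf Proof Overview:} We first treat ordered protocols on a grid. Section~\ref{sec:minima} finds a line that passes close to many local minima of the order. Section~\ref{sec:ordered} activates these minima and bounds the cost of the resulting equilibrium. Section~\ref{sec:all} extends the bound to all GWSPs while keeping the graph planar.

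\paragraph{The grid.}
Let $k$ be large, and set
\[
L=\lfloor\log_{200}k\rfloor,\qquad \delta=\sqrt{\frac{\log L}{L}},\qquad r_j=\frac{100^{L-j+1}}{\delta}\quad(1\le j\le L),\qquad D=\frac{4r_1}{\delta}.
\]
Take the grid graph on $\{0,\dots,n\}^2$, where $n=\lceil3D\rceil$, with root $(0,0)$. Let $Q$ be the concentric square of side $D$.

Vertical edges cost $1$, and horizontal edges in row $y$ cost $1+y/n^3$. The shortest path between two vertices is then unique: it is monotone, and makes all its horizontal steps in the lower of their two rows. Increase the costs very slightly, so that they become linearly independent over $\mathbb Q$ and the shortest paths do not change. Every edge now costs between $1$ and $2$, and every shortest path consists of at most two axis-parallel segments. In the rest of this section, distances between points of the plane are Euclidean.

Fix an order $\prec$ of the non-root vertices. Given $S$, process the players in this order, starting from the tree $\{t\}$. Each player buys her cheapest path to the current tree, which we call her {\em connection}, and then follows that tree to $t$. We call the result the {\em greedy outcome}. Its cost is the sum of the costs of the connections.

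\begin{lemma}\label{lem:greedy}
For every order there is a set $S$ of at most $k$ vertices whose greedy outcome costs $\Omega(1/\delta)\cdot\OPT$.
\end{lemma}

\subsection{Local minima along a line}\label{sec:minima}

For a direction $\theta\in[0,2\pi)$, let $e_\theta$ be the unit vector in that direction and $e_\theta^\perp$ a unit normal.

\begin{definition}\label{def:good}
A pair $(x,\theta)$ with $x\in Q$ is {\em $j$-good} if some vertex $p$, its {\em witness}, has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $|\langle p-x,e_\theta\rangle|\le r_j/5$ and $|\langle p-x,e_\theta^\perp\rangle|\le3\delta r_j$.
\item $p\preceq q$ for every vertex $q$ with $|\langle q-x,e_\theta\rangle|\le r_j$ and $|\langle q-x,e_\theta^\perp\rangle|\le\delta r_j/2$.
\end{enumerate}
\end{definition}

Since $\delta$ is small, (i) implies $|p-x|\le r_j/4$.

\begin{lemma}\label{lem:annulus}
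For every $j$, the set of $j$-good pairs has measure at least $\delta D^2/20$.
\end{lemma}

\begin{proof}
Write $r=r_j$ and $\rho=r/\delta\le D/4$. Let $z$ range over the square of side $D/2$ concentric with $Q$. Let $p$ be the first vertex in the annulus
\[
\{q:\ \big||q-z|-\rho\big|\le2\delta r\}.
\]
The annulus contains a vertex because $\delta r\ge100$. Write $p=z+\rho'e_{\psi_0}$. We claim that whenever $|\psi-\psi_0|\le\delta/10$, the pair
\[
(x,\theta)=(z+\rho e_\psi,\ \psi+\pi/2)
\]
is $j$-good with witness $p$. Note that $x\in Q$.

For (i), the component of $p-x$ along $e_\theta$ is at most $\rho'\delta/10\le r/5$ in absolute value. The normal component is at most $|\rho'-\rho|+\rho'\delta^2/200\le3\delta r$. For (ii), a point $q$ of the stated rectangle satisfies
\[
\rho-\delta r/2\ \le\ |q-z|\ \le\ \rho+\delta r/2+r^2/\rho\ =\ \rho+3\delta r/2 .
\]
So $q$ lies in the annulus, and $p\preceq q$.

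The map $(z,\psi)\mapsto(x,\theta)$ is injective and preserves measure. The good pairs therefore have measure at least $(D/2)^2\cdot\delta/5$.
\end{proof}

Let $\varphi(\theta)=\min\{|\sin\theta|,|\cos\theta|\}$. For a line $\Lambda$ of direction $\theta$, let $g_j(\Lambda)$ be the length of the set of $x\in\Lambda$ for which $(x,\theta)$ is $j$-good.

\begin{lemma}\label{lem:line}
Some line $\Lambda$, of direction $\theta$, satisfies $\varphi(\theta)\sum_jg_j(\Lambda)=\Omega(D/\delta)$.
\end{lemma}

\begin{proof}
The directions with $\varphi(\theta)<\delta/600$ have measure at most $\delta/40$. For each $j$, they account for at most half of the measure guaranteed by Lemma~\ref{lem:annulus}. Parametrize the lines that meet $Q$ by their direction and their offset $a$, which ranges over an interval of length at most $2D$. By Fubini's theorem,
\[
\int_{\varphi\ge\delta/600}\int\sum_jg_j\,da\,d\theta\ \ge\ \frac{L\delta D^2}{40},
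\qquad\text{whereas}\qquad
\int_{\varphi\ge\delta/600}\int\frac{da\,d\theta}{\varphi(\theta)}=O\big(D\log(1/\delta)\big).
\]
So some line has $\varphi\sum_jg_j=\Omega(L\delta D/\log(1/\delta))$. This is $\Omega(D/\delta)$ by the choice of $\delta$.
\end{proof}

\subsection{Ordered protocols}\label{sec:ordered}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Take $\Lambda$ and $\theta$ from Lemma~\ref{lem:line}, and write $\varphi=\varphi(\theta)$. For each {\em level} $j$, choose a maximal set $X_j$ of $j$-good points of $\Lambda$ at pairwise distance at least $10r_j/\varphi$. Then $|X_j|\ge\varphi g_j/(20r_j)$, and so
\[
\Gamma:=\sum_jr_j|X_j|=\Omega(D/\delta).
\]
Fix a witness for every $x\in X_j$, and let $S$ be the set of all these witnesses. Witnesses of level $j$ are at distance at least $9r_j$ from each other. Moreover,
\[
|S|\le\sum_jD/r_j\le100^L\sqrt L\le k .
\]

\smallskip\noindent{\bf The optimum.} A grid path that starts at the root and runs along $\Lambda\cap Q$ costs $O(D)$. A witness of level $j$ can be attached to it at cost $O(\delta r_j)$. Hence $\OPT=O(D+\delta\Gamma)=O(\delta\Gamma)$.

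\smallskip\noindent{\bf The greedy outcome.} Call $x\in X_j$ {\em clean} if no witness of a level $i<j$ lies within distance $r_j$ of the witness of $x$. Each witness of a smaller level spoils at most one point of $X_j$. Give every point of $X_j$ weight $r_j$. The points that are not clean then have total weight at most
\[
\sum_jr_j\sum_{i<j}|X_i|\ \le\ \Gamma/99 .
\]

Let $x\in X_j$ be clean, with witness $p$. We claim that no player $q\prec p$ lies within distance $r_j/2$ of $p$. Witnesses of smaller levels are excluded by cleanness, and those of level $j$ by their spacing. A witness of a larger level is within $3\delta r_{j+1}\le\delta r_j/2$ of $\Lambda$. If it is also within $r_j/2$ of $p$, it lies in the rectangle of Definition~\ref{def:good}(ii), and so it does not precede $p$. This proves the claim.

Consider the first connection that contains a vertex within distance $r_j/4$ of $p$. We say that it {\em serves} $x$. It costs at least $r_j/4$. Indeed, if it belongs to an earlier player, it starts at distance more than $r_j/2$ from $p$. If it belongs to $p$, it ends at the root or on an earlier connection, and hence at distance more than $r_j/4$ from $p$.

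An axis-parallel segment passes within $r_j/4$ of at most one witness of level $j$. Otherwise, two points of $X_j$ would differ by at most $r_j$ in one coordinate, although they differ by at least $\varphi\cdot10r_j/\varphi=10r_j$ in each. Thus a connection of cost $\ell$ serves at most two points of each level, and only at levels with $r_j\le4\ell$. The points it serves have total weight at most $9\ell$.

Every clean point is served, so the greedy outcome costs at least $\Gamma/10=\Omega(1/\delta)\cdot\OPT$.
\end{proof}

\subsection{All generalized weighted Shapley protocols}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Next to every grid edge $e$, add a parallel {\em expensive} edge of cost $kc_e/4$. (Subdivide it if a simple graph is wanted.) Expensive edges lie on no shortest path, so greedy outcomes are unchanged. By linear independence, distinct sets of edges have distinct costs. Let $\gamma>0$ be the smallest difference between two such costs, and let $C$ be the total cost of all edges. Choose $K\ge2$ with $kC/K<\gamma/2$.

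Attach to every non-root grid vertex $m=(n+1)^2k\lceil2\log_2K\rceil+1$ pendant vertices, its {\em copies}, by edges of cost zero. The network is planar. Fix a GWSP on it.

\smallskip\noindent{\bf Nearly equal shares.} Suppose that some grid vertex $x$ has $k$ copies that lie in one class and whose weights are within a factor $2$ of each other. Activate them, and route all of them over the expensive edges next to a shortest path from $x$ to $t$.

Each player pays $\alpha c_e$ on the expensive edge next to $e$, where $\alpha\le1/2$ depends only on the player. She would pay any other edge of positive cost in full. So every path costs her at least $\alpha\,d(x,t)$, which is her current payment. This is a NE of cost $(k/4)\OPT$.

\smallskip\noindent{\bf Nearly ordered shares.} Suppose that there is no such vertex. Call two copies {\em close} if they lie in one class and their weights are within a factor $K$. Any copy is close to at most $k\lceil2\log_2K\rceil$ copies of each grid vertex. By the choice of $m$, we can pick one copy of every non-root grid vertex, one after another, so that no two picked copies are close.

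Order the picked copies by class, and within a class by decreasing weight. Apply Lemma~\ref{lem:greedy} to this order, and activate the picked copies of the resulting set $S$. We show that the greedy outcome is a NE.

On any edge, every user except the first pays at most a $1/K$ fraction of the cost. Call an edge {\em new} for a player if no earlier player uses it. Her payment for any path then differs from the cost of its new edges by at most $kC/K<\gamma/2$. Her connection minimizes the cost of the new edges. The edges of the earlier players form a tree, so any other simple path has a different set of new edges of positive cost. That set costs at least $\gamma$ more than her connection. Hence no deviation is profitable.

The PoA is therefore $\Omega(1/\delta)=\Omega(\sqrt{\log k/\log\log k})$.
\end{proof}

\section{Graphs of Bounded Pathwidth}

Given an order $\prec$ of the vertices and a nonempty set $S$, define
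\[
g(S)=\sum_{v\in S,\ v\ne\min S}d\big(v,\{u\in S:u\prec v\}\big).
\]

\begin{lemma}\label{lem:pw}
Let $C_0=0$ and $C_p=104\,C_{p-1}+845$. Every graph of pathwidth at most $p$, with nonnegative edge costs, has an order such that $g(S)\le C_p\ell$ whenever $S$ lies on a walk of length $\ell$.
\end{lemma}

\begin{proof}
We use induction on $p$. Components can be ordered separately, so assume that $G$ is connected. The case $p=0$ is trivial.

Let $P$ be a shortest path from a vertex of the first bag to a vertex of the last bag of a path decomposition. It meets every bag, so $G-P$ has pathwidth at most $p-1$. Let $\prec'$ be the order of $G-P$ given by induction.

\smallskip\noindent{\bf The order.} For a vertex $x$, let $\rho(x)=d(x,P)$. Let $a(x)$ be the position, measured along $P$, of a nearest vertex of $P$. Since $P$ is a shortest path,
\begin{equation}\label{eq:proj}
\big|\,d(x,y)-|a(x)-a(y)|\,\big|\ \le\ \rho(x)+\rho(y).
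\end{equation}
If $\rho(x)>0$, let $\sigma(x)$ be the integer power of $2$ with $\sigma(x)\le\rho(x)<2\sigma(x)$, and put $\kappa(x)=\sigma(x)\lfloor a(x)/\sigma(x)\rfloor$. If $\rho(x)=0$, put $\sigma(x)=0$ and $\kappa(x)=a(x)$. In both cases $0\le a(x)-\kappa(x)\le\rho(x)$.

A {\em cell} consists of all vertices with a given pair $(\kappa,\sigma)$. Order the cells lexicographically by this pair. Inside a cell use $\prec'$ if $\sigma>0$, and any order otherwise.

\smallskip\noindent{\bf Grouping the walk.} Let $S$ lie on a walk of length $\ell$. We may assume that $\ell>0$. Parametrize the walk by length, and fix one visiting time $\tau(x)\in[0,\ell]$ for every $x\in S$.

Process $S$ in order of decreasing $\rho$. When $x$ is still unassigned, it becomes a {\em leader}. If $\rho(x)>0$, its {\em group} consists of all unassigned $y$ with $|\tau(y)-\tau(x)|\le\rho(x)/4$. If $\rho(x)=0$, its group is $\{x\}$. The nonempty intersections of groups with cells are called {\em parts}.

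Consider a leader $x$ with $\rho=\rho(x)>0$. Its group lies on a subwalk that avoids $P$ and has length at most $\min\{\ell,\rho/2\}$. Every member $y$ has $3\rho/4\le\rho(y)\le\rho$, so $\sigma(y)$ takes at most two values, both larger than $3\rho/8$. By~\eqref{eq:proj}, $|a(y)-a(x)|\le9\rho/4$. So $\kappa(y)$ takes at most $13$ values for each value of $\sigma(y)$, and the group has at most $26$ parts.

Each of these parts is ordered by $\prec'$, and distances in $G$ are at most those in $G-P$. By induction, the members of a part other than its first contribute at most $C_{p-1}\min\{\ell,\rho/2\}$ to $g(S)$. It remains to add up these bounds and to account for the first members.

\smallskip\noindent{\bf Case 1: some $x\in S$ has $\rho(x)\ge4\ell$.} There is a single group. Each first member of a part, except $\min S$, contributes at most $\ell$. Hence $g(S)\le26\,C_{p-1}\ell+25\ell$.

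\smallskip\noindent{\bf Case 2: $\rho(x)<4\ell$ for all $x\in S$.} Around the visiting time of each leader $x$, take the open interval of radius $\rho(x)/8$. These intervals are disjoint, and each has at least half of its length inside $[0,\ell]$. So the values of $\rho$ at the leaders sum to at most $8\ell$. The members that are not first in their parts therefore contribute at most $26\cdot4\,C_{p-1}\ell$.

List the first members as $y_1\prec\dots\prec y_s$. Their values of $\kappa$ are nondecreasing, and $\sum_i\rho(y_i)\le26\cdot8\ell$. By~\eqref{eq:proj},
\[
d(y_i,y_{i+1})\ \le\ 2\rho(y_i)+2\rho(y_{i+1})+\kappa(y_{i+1})-\kappa(y_i),
\]
and $\kappa(y_s)-\kappa(y_1)\le|a(y_s)-a(y_1)|+\rho(y_1)\le13\ell$. So the first members contribute at most $4\cdot26\cdot8\ell+13\ell=845\ell$.

In both cases $g(S)\le C_p\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Use the ordered protocol given by Lemma~\ref{lem:pw}. It is budget-balanced. It is also stable, because a player's payment depends only on the earlier players, so best responses taken in order form a NE.

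In any NE, a player could walk to her nearest earlier player and follow that player's path for free. The first player pays at most her distance to $t$, which is at most $\OPT$. So the NE costs at most $g(S)+\OPT$. Doubling an optimal Steiner tree gives a walk of length $2\,\OPT$ through $S$. Since $C_p\le9\cdot104^p$, the PoA is at most $2C_p+1\le20\cdot104^p$.
\end{proof}

\end{document}
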